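\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\tm{{\overline\tau}}
\def\D{\mathcal{D}}

\begin{document}

\title{Optimal delay condition and optimal rate of consensus\\ in the Hegselmann-Krause model with renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which delays, and how fast, the Hegselmann-Krause model with renormalized weights and $N\geq 3$ agents reaches consensus.
We replace the usual boundedness of the delay by a condition that is necessary and sufficient.
For variable delays bounded by $\tm$ we identify the optimal exponential rate and show that it depends neither on the initial datum nor on the influence function.
It equals the rate $N/(N-1)$ of the undelayed system if and only if $\tm$ does not exceed a critical value $\tau_N\sim\ln N$, which we calculate exactly.
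Beyond this value we give explicit, asymptotically sharp bounds.
We also find the optimal decay for delays that grow to infinity.
In the mean-field limit the rate is exactly one for every admissible delay, bounded or not.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:Intro}
This paper is concerned with the long-time behavior of the Hegselmann-Krause model \cite{HK} with a variable communication delay $\tau=\tau(t)$.
The opinions $x_i(t)\in\R^d$ of $N$ agents obey
\begin{equation}\label{eq:HK}
 \dot x_i(t)=\sum_{j\neq i}\psi_{ij}(t)\bigl(x_j(\sigma(t))-x_i(t)\bigr),\qquad \sigma(t):=t-\tau(t),\qquad i=1,\dots,N,
\end{equation}
where the weights are renormalized in the spirit of Motsch and Tadmor \cite{MT},
\begin{equation}\label{psi}
 \psi_{ij}(t):=\frac{\psi(|x_j(\sigma(t))-x_i(t)|)}{\sum_{\ell\neq i}\psi(|x_\ell(\sigma(t))-x_i(t)|)},\qquad j\neq i,
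\end{equation}
and $\psi>0$ is the influence function. A solution reaches \emph{asymptotic consensus} if its diameter
\[
 d_x(t):=\max_{i,j}|x_i(t)-x_j(t)|
\]
tends to zero as $t\to\infty$.

Consensus for small delays was obtained in \cite{CPP}.
Haskovec \cite[Theorem 1]{H} removed the smallness condition. He proved that if $N\geq3$, $\psi\leq 1$, and $\tau$ is continuous with $0\leq\tau\leq\tm$, then $d_x$ decays at least with the exponential rate $C$ given by
\begin{equation}\label{old}
 1-C=\Bigl(1-\frac{N-2}{N-1}\min_{[0,2R]}\psi\Bigr)e^{C\tm},
\end{equation}
where $R$ is the radius of the initial datum.
Later work extended consensus and flocking under arbitrary bounded delays to weights without renormalization \cite{H2,RC,CP}, and to networks with pair-dependent delays and communication failures \cite{CCP}.
Reaction delays and distributed fading memory were recently treated in \cite{CHP} and \cite{PW}.
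All these results on pointwise delays assume that the delay is bounded. The rates they provide are lower estimates which, like \eqref{old}, degenerate for large initial data when $\psi$ decays at infinity.
Unbounded delays have been studied for linear networks \cite{LLC}, and for Halanay-type inequalities under the hypothesis $\sigma(t)\to\infty$, see \cite{GH} and the references therein.

Our first goal is to find the exact condition on the delay. It turns out to be weaker than $\sigma(t)\to\infty$.
Our second goal is to replace \eqref{old} by the optimal rate. This rate depends only on $N$ and $\tm$, and it is strictly larger than \eqref{old} even for $\psi\equiv1$.
For example, for ten agents and $\tm=1.76$ it equals $10/9$, as if there were no delay, whereas \eqref{old} never gives more than about $0.65$.

The proofs have three ingredients.
The convexity argument of \cite{H} makes the group shrink.
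As it shrinks, the weights \eqref{psi} become uniform, however long the delay is, and the differences of opinions approximately solve one scalar linear equation.
The worst delay for that equation is then studied by sliding an explicit solution against an arbitrary one.
Comparison with a single constant-delay solution goes back to the $3/2$ theorem of Myshkis and was developed into the test-equation method by Malygina \cite{M1,M2}; see also \cite{Am}.
Here it is adapted to decay rates, which leads to an equation with a destabilizing instantaneous term and a coefficient that depends on the delay.

Section \ref{sec:mam} contains the motivation and the statements of the results.
The condition on the delay is established in Section \ref{sec:HK}.
Optimal rates are derived in Section \ref{sec:bdd} for bounded delays and in Section \ref{sec:unb} for growing delays.
Section \ref{sec:MF} deals with the mean-field limit.

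%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation, assumptions and main results}\label{sec:mam}
If $\psi$ is constant, every component $w$ of a difference $x_i-x_k$ solves
\begin{equation}\label{lin}
 \dot w(t)=-w(t)-b\,w(t-\tau(t)),\qquad b:=\frac1{N-1}.
\end{equation}
For $N\geq3$ the instantaneous term dominates the delayed one. This suggests that consensus can fail only if the agents keep listening to information from a fixed initial period.
For $N=2$ there is no such domination. If $\sigma\equiv T_k$ on $[T_k,T_{k+1})$, where $T_0=0$ and $T_{k+1}-T_k=k+1$, then $w(T_{k+1})=-(1-2e^{-k-1})w(T_k)$, and consensus fails although $\sigma(t)\to\infty$.

We therefore assume throughout that $N\geq3$, that $\psi:[0,\infty)\to(0,\infty)$ is continuous, and that $\tau:[0,\infty)\to[0,\infty)$ is measurable.
The initial datum is bounded and continuous on $(-\infty,0]$, or on $[-\tm,0]$ if $\tau\leq\tm$.
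We write $R_x^0$ and $d_x^0$ for the suprema of $\max_i|x_i|$ and of $d_x$ over the initial interval.
A solution is a continuous extension of the datum such that, for $t\geq 0$,
\begin{equation}\label{int}
 x_i(t)=e^{-t}x_i(0)+\int_0^te^{-(t-s)}\sum_{j\neq i}\psi_{ij}(s)x_j(\sigma(s))\d s.
\end{equation}
Global solutions exist by the Schauder-Tychonoff theorem, applied on the set of extensions that are bounded by $R_x^0$ and $2R_x^0$-Lipschitz on $[0,\infty)$. Uniqueness will not be needed.

Our condition on the delay reads
\begin{equation}\label{ass:tau}
 \lim_{t\to\infty}\bigl|\{s\in[t,t+1]:\ s-\tau(s)\leq T\}\bigr|=0\qquad\mbox{for every }T>0,
\end{equation}
where $|\cdot|$ is the Lebesgue measure.
It holds whenever $\sigma(t)\to\infty$, but it also allows $\sigma$ to return to the initial interval on a set of infinite measure.

\begin{theorem}\label{thm:iff}
For any fixed influence function $\psi$ and dimension $d$, the following are equivalent.
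\begin{enumerate}
\item[(a)] The delay $\tau$ satisfies \eqref{ass:tau}.
\item[(b)] For every $N\geq3$, all solutions of \eqref{eq:HK} reach asymptotic consensus.
\item[(c)] For some $N\geq3$, all solutions reach asymptotic consensus whenever $\tau$ is replaced by a measurable delay $\tau'$ with $0\leq\tau'\leq\tau$.
\end{enumerate}
\end{theorem}

For a single $N$ and a single delay, consensus may occur by accident, so the quantifiers in (b) and (c) are needed.
Indeed, if $\sigma=0$ on $[0,\ln N)$ and $\sigma=\ln N$ afterwards, then all solutions of \eqref{lin} vanish for $t\geq\ln N$.

We turn to the rate for delays bounded by $\tm>0$.
Let $G(t)$ be the supremum of $|w(t)|$ over all solutions of \eqref{lin} with measurable delays $0\leq\tau\leq\tm$ and Borel initial data $|w|\leq1$ on $[-\tm,0]$. Set
\begin{equation}\label{def:lambda}
 \lambda_*=\lambda_*(N,\tm):=-\lim_{t\to\infty}\frac{\ln G(t)}{t}.
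\end{equation}
The limit exists by Lemma \ref{lem:G} below.

\begin{theorem}\label{thm:rate}
Fix $\psi$, $d$, $N$, $\tm$ and $R>0$. Let $\D(t)$ be the supremum of $d_x(t)/d_x^0$ over all delays $0\leq\tau\leq\tm$ and all solutions of \eqref{eq:HK} with $R_x^0\leq R$ and $d_x^0>0$. Then
\begin{equation}\label{rate}
 \lim_{t\to\infty}\frac{\ln\D(t)}{t}=-\lambda_*.
\end{equation}
If $\psi$ is locally Lipschitz, there is $K\geq1$ such that
\[
 K^{-1}e^{-\lambda_*t}\leq\D(t)\leq Ke^{-\lambda_*t}\qquad\mbox{for all }t\geq0.
\]
The same holds if only continuous delays are admitted.
If only the constant delay $\tau\equiv\tm$ is admitted, then \eqref{rate} holds with $\lambda_*$ replaced by
$\lambda_c:=-\max\{\mathrm{Re}\,\xi:\ \xi+1+be^{-\xi\tm}=0\}$.
\end{theorem}

To evaluate $\lambda_*$, let $t_0\in(\tm,\infty]$ be the first zero of the piecewise polynomial
\[
 P(t):=\sum_{0\leq k\leq t/\tm}\frac{(-be^{\tm})^k(t-k\tm)^k}{k!},\qquad t\geq 0,
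\]
and define
\[
 \Phi(\lambda):=\bigl(1-\lambda+be^{\lambda\tm}\bigr)\int_0^{t_0}e^{(\lambda-1)t}P(t)\d t.
\]
Moreover, let $C_N\in(0,1)$ solve $1-C_N=be^{C_N\tm}$. This is the largest value that the rate \eqref{old} can take.

\begin{theorem}\label{thm:value}
The rate \eqref{def:lambda} satisfies $\lambda_*\leq\frac N{N-1}$ and has the following properties.
\begin{enumerate}
\item[(i)] If $0<\lambda\leq\frac N{N-1}$ and $\Phi(\lambda)\leq2$, then $\lambda_*\geq\lambda$.
\item[(ii)] There is $\tau_N\in(0,\infty)$ such that
\[
 \lambda_*=\frac N{N-1}\quad\Longleftrightarrow\quad\Phi\Bigl(\frac N{N-1}\Bigr)\leq2\quad\Longleftrightarrow\quad\tm\leq\tau_N.
\]
For $N\geq6$, $\tau_N$ is the largest root $\tm$ of
\begin{equation}\label{tauN}
 e^{-\tm}=\ln\frac{E^2+1}{E^2-E},\qquad E:=e^{N\tm/(N-1)},
\end{equation}
and $\tau_Ne^{\tau_N}\sim\frac32N$ as $N\to\infty$.
\item[(iii)] For all $N\geq 3$ and $\tm>0$,
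\[
 C_N<\lambda_*\leq C_N+\frac1{2\tm}\min\Bigl\{3,\ \frac{\pi^2}{(1-C_N)^2\,\tm^2}\Bigr\}.
\]
\end{enumerate}
\end{theorem}

For instance, $\tau_{10}\approx1.77$ and $\tau_{100}\approx3.65$.
For $\tm>\tau_N$ we do not have a closed formula for $\lambda_*$. However, (iii) is asymptotically sharp there in both parameters.
For fixed $N$, the identity $C_N\tm=\ln(N-1)+\ln(1-C_N)$ gives
\[
 \lambda_*=\frac{\ln(N-1)}{1+\tm}+O(\tm^{-3})\qquad\mbox{as }\tm\to\infty.
\]
Furthermore, $C_N\tm$ increases with $\tm$ and is asymptotic to $\ln N$ at $\tm=\tau_N$. Hence $\lambda_*/C_N=1+O(1/\ln N)$, uniformly in $\tm\geq\tau_N$.

For growing delays, time has to be measured by the number of delay steps that lead back to the initial interval.

\begin{theorem}\label{thm:unb}
Let $h:[0,\infty)\to(0,\infty)$ be such that $h(t)$ and $g(t):=t-h(t)$ are nondecreasing and tend to infinity.
Let $n(t)$ be the least $n$ for which the iterate $g^n(t)$ is nonpositive.
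Then, for every delay $\tau\leq h$, all solutions of \eqref{eq:HK} satisfy
\[
 \limsup_{t\to\infty}\frac{\ln d_x(t)}{n(t)}\leq-\ln(N-1).
\]
For every $\psi$, $d$ and $N$, equality holds for some delay $\tau\leq h$ and some solution.
\end{theorem}

Let $\alpha\in(0,1)$. For $h(t)=(1+t)^\alpha$ we have $n(t)\sim t^{1-\alpha}/(1-\alpha)$, so the optimal decay is stretched exponential.
For $h(t)=1+\alpha t$ it is algebraic, with exponent $\ln(N-1)/|\ln(1-\alpha)|$.

This slowdown disappears in the mean-field limit
\begin{equation}\label{mf}
 \partial_tf+\nabla_x\cdot\bigl((m(t,x)-x)f\bigr)=0,\qquad
 m(t,x):=\frac{\int y\,\psi(|x-y|)f(\sigma(t),\mathrm{d}y)}{\int\psi(|x-y|)f(\sigma(t),\mathrm{d}y)}.
\end{equation}
As in \cite{CH}, solutions are understood in the sense of characteristics. They are weakly continuous curves of probability measures with locally uniformly bounded supports, such that $f(t)$ is the push-forward of $f(0)$ by the flow of $\dot x=m(t,x)-x$.
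We write $d_x[f(t)]$ for the diameter of the support.

\begin{theorem}\label{thm:mf}
Let $\psi$ be locally Lipschitz and let $\tau$ satisfy \eqref{ass:tau}.
Let $f$ solve \eqref{mf} with an initial datum supported in a fixed ball and $d_x[f(0)]>0$. Then
\[
 \lim_{t\to\infty}\frac{\ln d_x[f(t)]}{t}=-1.
\]
If $\tau$ is bounded, then $e^td_x[f(t)]$ converges to a finite positive limit.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic consensus for general delays}\label{sec:HK}
We begin with a Gronwall-Halanay-type inequality in integral form. Its first two claims are classical.

\begin{lemma}\label{lem:GH}
Let $u\geq0$ be a Borel function, bounded by $u^0$ for $t\leq0$ and continuous on $[0,\infty)$. Assume that, for some $q\in(0,1]$,
\[
 u(t)\leq e^{-t}u(0)+q\int_0^te^{-(t-s)}u(\sigma(s))\d s\qquad\mbox{for }t\geq0.
\]
\begin{enumerate}
\item[(i)] We have $u\leq u^0$.
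\item[(ii)] If $q<1$ and $\tau\leq\tm$, then $u(t)\leq u^0e^{-Ct}$, where $C\in(0,1)$ solves $1-C=qe^{C\tm}$.
\item[(iii)] If $q<1$ and \eqref{ass:tau} holds, then $u(t)\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) put $C:=0$. For $T>0$ let $U:=\sup_{s\leq T}e^{Cs}u(s)$.
In both (i) and (ii) we have $qu(\sigma(s))\leq(1-C)Ue^{-Cs}$ on $[0,T]$, so that
\[
 e^{Ct}u(t)\leq e^{-(1-C)t}u^0+\bigl(1-e^{-(1-C)t}\bigr)U\qquad\mbox{for }t\in[0,T].
\]
If $U>u^0$, the supremum is attained in $[0,T]$ and we obtain $U<U$. Hence $U\leq u^0$.

For (iii), let $\ell:=\limsup_{t\to\infty}u(t)$. Given $\eps>0$, choose $T$ with $u\leq\ell+\eps$ on $[T,\infty)$.
By \eqref{ass:tau}, $\int_0^te^{-(t-s)}\mathbf 1_{\{\sigma(s)\leq T\}}\d s\to0$.
Therefore $\ell\leq q(\ell+\eps)$, and $\ell=0$.
\end{proof}

Let $R\geq R_x^0$. By \eqref{int} and Lemma \ref{lem:GH}(i) with $u=\max_i|x_i|$, all opinions remain in the ball of radius $R$. Define
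\[
 \theta:=\frac{\min_{[0,2R]}\psi}{\max_{[0,2R]}\psi},\qquad
 \omega(r):=2\max\Bigl\{1-\frac{\psi(s)}{\psi(s')}:\ s,s'\in[0,2R],\ |s-s'|\leq r\Bigr\}.
\]
The function $\omega$ is nondecreasing, does not depend on $N$, and $\omega(r)\to0$ as $r\to0$. If $\psi$ is locally Lipschitz, then $\omega(r)/r$ is bounded.

We shall use the following standard coupling bound.
If two probability measures on a set of diameter $D$ both dominate a measure of mass $a$, then their barycenters are at distance at most $(1-a)D$.
This is seen by cancelling the common part.
The first estimate below is essentially the convexity estimate of \cite{H}.

\begin{lemma}\label{lem:geom}
Let $w_{ik}:=x_i-x_k$ and $q:=1-(N-2)b\theta\in(0,1)$. For almost all $t>0$,
\begin{align}
 |\dot w_{ik}(t)+w_{ik}(t)|&\leq q\,d_x(\sigma(t)),\label{est1}\\
 |\dot w_{ik}(t)+w_{ik}(t)+b\,w_{ik}(\sigma(t))|&\leq\omega\bigl(d_x(\sigma(t))\bigr)\,d_x(\sigma(t)).\label{est2}
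\end{align}
\end{lemma}

\begin{proof}
Write $\widetilde x_j:=x_j(\sigma(t))$ and $D:=d_x(\sigma(t))$. Then $\dot x_i+x_i=\sum_{j\neq i}\psi_{ij}\widetilde x_j$.
For $i\neq k$, both $\psi_{ij}$ and $\psi_{kj}$ are at least $b\theta$ for the $N-2$ indices $j\neq i,k$. The coupling bound gives \eqref{est1}.

For fixed $i$, the distances $|\widetilde x_j-x_i(t)|$ differ from each other by at most $D$, even if they are not small themselves.
Hence $\psi_{ij}\geq b(1-\omega(D)/2)$ for $j\neq i$, and the coupling bound gives
\[
 \Bigl|\sum_{j\neq i}\psi_{ij}\widetilde x_j-b\sum_{j\neq i}\widetilde x_j\Bigr|\leq\frac12\,\omega(D)D.
\]
Since $\sum_{j\neq i}\widetilde x_j-\sum_{j\neq k}\widetilde x_j=-w_{ik}(\sigma(t))$, we obtain \eqref{est2}.
\end{proof}

Integration of \eqref{est1} shows that Lemma \ref{lem:GH} applies to $u=d_x$ with $q<1$. In particular, $d_x\leq d_x^0$.

For lower bounds we use the \emph{$\delta$-datum}: $x_1\equiv\delta\mathbf e$ and $x_i\equiv0$ for $i\geq2$, where $\mathbf e$ is a unit vector and $0<\delta\leq R:=1$.
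For a corresponding solution, $w:=\mathbf e\cdot w_{12}/\delta$ satisfies
\begin{equation}\label{delta}
 w=1\mbox{ on }(-\infty,0],\qquad|w|\leq1,\qquad|\dot w(t)+w(t)+bw(\sigma(t))|\leq\omega(\delta).
\end{equation}
If the delay vanishes on $[0,T)$, it follows that
\begin{equation}\label{delta2}
 w(T)\geq e^{-(1+b)T}-\omega(\delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Condition \eqref{ass:tau} is inherited by smaller delays. Thus (a) implies (b) and (c), by Lemma \ref{lem:GH}(iii).
Assume now that \eqref{ass:tau} fails for some $T>0$.

\emph{Failure of (b).} Let $r^+:=\max\{r,0\}$ and
\[
 J(t):=\int_0^te^{-(t-s)}e^{-\sigma(s)^+}\d s.
\]
Since $J(t+1)\geq e^{-1-T}|\{s\in[t,t+1]:\sigma(s)\leq T\}|$, we have $\eta:=\limsup_{t\to\infty}J(t)>0$.
For the $\delta$-datum, \eqref{delta} yields
\[
 \Bigl|w(t)-e^{-t}+b\int_0^te^{-(t-s)}w(\sigma(s))\d s\Bigr|\leq\omega(\delta).
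\]
Hence $|w(t)-e^{-t^+}|\leq b+\omega(\delta)$ for all $t\in\R$. Inserting this bound into the integral, we get
\[
 |w(t)-e^{-t}+bJ(t)|\leq b^2+2\omega(\delta).
\]
Therefore $\limsup_{t\to\infty}|w(t)|\geq b(\eta-b)-2\omega(\delta)$. This is positive if we first take $N$ large and then $\delta$ small.

\emph{Failure of (c).} Let $N\geq3$ be arbitrary and $S:=\{s>T:\sigma(s)\leq T\}$.
Put $\tau'(s):=s-T$ on $S$ and $\tau':=0$ elsewhere, so that $\tau'\leq\tau$.
Consider the $\delta$-datum with the delay $\tau'$. By \eqref{delta2}, $\eta':=bw(T)-\omega(\delta)>0$ for small $\delta$.
Suppose that $d_x(t)\to0$. Then $\dot w\leq-\eta'+o(1)$ on $S$ by \eqref{delta}, and $\dot w=o(1)$ outside $S$ by \eqref{est1}. Thus
\[
 w(t+1)-w(t)\leq-\eta'\,|S\cap[t,t+1]|+o(1).
\]
The left-hand side tends to zero, while $|S\cap[t,t+1]|$ does not. This is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
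\section{Optimal rate of consensus for bounded delays}\label{sec:bdd}
In this section all delays take values in $[0,\tm]$.
For a given delay, let $X(\cdot,r)$ be the solution of \eqref{lin} on $[r,\infty)$ with $X(r,r)=1$ and $X(t,r)=0$ for $t<r$.
If a forcing term $\rho$ is added to the right-hand side of \eqref{lin}, the variation of constants formula \cite[Chapter 6]{HVL} reads
\begin{equation}\label{voc}
 w(t)=X(t,0)w(0)+\int_0^tX(t,r)\Bigl(\rho(r)-b\,w(\sigma(r))\mathbf 1_{\{\sigma(r)<0\}}\Bigr)\d r.
\end{equation}
Note that $|X(t,r)|\leq G(t-r)$.

Let $H(t)$ be the supremum of $|w(t)|$ over all delays, where $w$ solves \eqref{lin} with the particular datum $\varphi(s):=e^{-(1+b)s}$.
This supremum does not change if only continuous delays are admitted.
Indeed, every delay is an almost everywhere limit of continuous ones. By \eqref{voc} and the continuity of $w$, the corresponding solutions converge pointwise.

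The next lemma is an analogue of the nondefectivity of irreducible families of matrices, cf.\ \cite{Wirth}.

\begin{lemma}\label{lem:G}
The limit \eqref{def:lambda} exists, $C_N\leq\lambda_*\leq1+b$, and there is $K_0\geq1$ such that
\[
 G(t)\leq K_0e^{-\lambda_*t},\qquad H(t)\geq K_0^{-1}e^{-\lambda_*t}\qquad\mbox{for }t\geq0.
\]
\end{lemma}

\begin{proof}
By $c$ we denote positive constants that depend only on $N$ and $\tm$. Put $G:=1$ on $(-\infty,0)$.
Lemma \ref{lem:GH} gives $G(t)\leq e^{-C_Nt}\leq 1$ for $t\geq 0$. Time shifts then show that $G$ is nonincreasing and that $G(t+s)\leq G(t-\tm)G(s)$ for $t,s\geq 0$.
Continuing a solution with zero delay gives $G(t+s)\geq e^{-(1+b)s}G(t)$.
Consequently, $e^{2\tm}G$ is submultiplicative. By Fekete's lemma, the limit \eqref{def:lambda} exists and
\begin{equation}\label{Glow}
 G(t)\geq e^{-2\tm}e^{-\lambda_*t}.
\end{equation}
The preceding estimates also give $C_N\leq\lambda_*\leq1+b$.

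We claim that $H\geq cG$. Let $F(t)$ be the supremum of $|X(t,0)|$ over all delays.
Continuation with zero delay gives $F(t-r)\leq e^{2r}F(t)$ for $0\leq r\leq t$. As $\sigma(r)<0$ forces $r<\tm$, formula \eqref{voc} yields $G\leq(1+\tm e^{2\tm})F$.

Let $w_1$ and $w_2$ start from $\varphi$, with the delays $0$ and $\tm$, respectively, on $[0,\eps)$.
Their difference $v:=w_1-w_2$ vanishes on $[-\tm,0]$, and $\dot v(0+)=b(\varphi(-\tm)-1)>0$.
Fix $\eps<\min\{\tm,e^{-2\tm}/4\}$ so small that $v$ is strictly increasing on $[0,\eps]$.
Given $t\geq0$, choose a delay $\tau$ with $|X(t,0)|\geq F(t)/2$.
We may assume that $\tau(r)=\tm$ whenever $\sigma(r)<0$, since this change does not affect $X(\cdot,0)$.
Continue both $w_1$ and $w_2$ with the delay $\tau(\cdot-\eps)$, and apply \eqref{voc} to $v(\eps+\cdot)$.
The integrand vanishes unless $r\in[\tm-\eps,\tm]$, so that
\[
 |v(\eps+t)|\geq v(\eps)\Bigl(\frac12-\eps e^{2\tm}\Bigr)F(t)\geq\frac{v(\eps)}4F(t).
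\]
Hence $H(\eps+t)\geq cF(t)\geq cG(\eps+t)$. Since $H\geq e^{-2\eps}$ on $[0,\eps]$, the claim follows. Together with \eqref{Glow} it gives the bound on $H$.

Finally, if a solution $w$ is continued with zero delay on $[t,t+\tm]$, then its history at time $t+\tm$ is $e^{-(1+b)\tm}w(t)\varphi$. Therefore
\[
 G(t+s)\geq G(t+\tm+s)\geq e^{-2\tm}G(t)H(s)\geq cG(t)G(s).
\]
Thus $cG(nt)\geq(cG(t))^n$. Letting $n\to\infty$, we obtain $cG(t)\leq e^{-\lambda_*t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By \eqref{est1} and Lemma \ref{lem:GH}(ii), there is $C>0$, independent of the delay and of the solution, such that
\[
 \omega\bigl(d_x(\sigma(s))\bigr)\leq a(s):=\omega\bigl(2Re^{-C(s-\tm)}\bigr).
\]
We apply \eqref{voc} to the projections of $w_{ik}$ onto unit vectors, with the forcing estimated by \eqref{est2}. This gives
\[
 d_x(t)\leq G(t)d_x^0+\int_0^tG(t-s)\,a(s)\,d_x(\sigma(s))\d s.
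\]
By Lemma \ref{lem:G}, $U(t):=\sup_{-\tm\leq s\leq t}e^{\lambda_*s}d_x(s)$ satisfies
$U(t)\leq K_0d_x^0+K_0e^{\lambda_*\tm}\int_0^ta(s)U(s)\d s$. Gronwall's lemma yields
\[
 \D(t)\leq K_0\exp\Bigl(-\lambda_*t+K_0e^{\lambda_*\tm}\int_0^ta(s)\d s\Bigr).
\]
The integral is $o(t)$, and it is bounded if $\psi$ is locally Lipschitz.

For the lower bound, fix a continuous delay and take the datum $x_1=\delta\varphi\,\mathbf e$, $x_i=0$ for $i\geq2$.
By \eqref{est2}, $\mathbf e\cdot w_{12}/\delta$ solves \eqref{lin} with the datum $\varphi$ and a forcing that tends to zero uniformly as $\delta\to0$.
Hence $\D(t)\geq H(t)/\varphi(-\tm)$, and we conclude by Lemma \ref{lem:G}.

For $\tau\equiv\tm$ it is classical that $X(t,0)=O(e^{-\lambda t})$ for every $\lambda<\lambda_c$, see \cite[Section 1.5]{HVL}.
The upper bound then follows as above, with any $\lambda\in(0,\lambda_c)$ in place of $\lambda_*$.
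For the lower bound at time $t$, replace $\varphi(s)$ by $\mathrm{Re}\,e^{\xi s-\mathrm it\,\mathrm{Im}\,\xi}$, where $\xi$ is a characteristic root with real part $-\lambda_c$.
The corresponding solution of \eqref{lin} equals $e^{-\lambda_ct}$ at time $t$. This also shows that $\lambda_c\geq\lambda_*>0$.
\end{proof}

We now prepare the proof of Theorem \ref{thm:value}. Fix $\lambda\in(0,1+b]$ and set
\[
 \gamma:=\lambda-1,\qquad B:=be^{\lambda\tm},\qquad\mbox{so that}\quad\gamma\leq b<B.
\]
The substitution $y=e^{\lambda t}w$ turns \eqref{lin} into
\begin{equation}\label{eq:y}
 \dot y(t)=\gamma y(t)-be^{\lambda\tau(t)}y(t-\tau(t)).
\end{equation}
If \eqref{eq:y} holds at a point $t\geq\tm$, then
\begin{equation}\label{obs}
 y>0\mbox{ on }[t-2\tm,t]\quad\Longrightarrow\quad\dot y(t)\leq0.
\end{equation}
Indeed, $w$ then decreases on $[t-\tm,t]$, so that $\dot w(t)\leq-(1+b)w(t)\leq-\lambda w(t)$.

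Let $Z$ be the solution of \eqref{eq:y} with $\tau\equiv\tm$ and $Z\equiv-1$ on $(-\infty,0]$.
The function $P$, extended by zero to $t<0$, solves $\dot P(t)=-be^{\tm}P(t-\tm)$ with $P(0)=1$. Differentiating the equation for $Z$, we find
\[
 \dot Z(t)=(B-\gamma)e^{\gamma t}P(t)\qquad\mbox{for }t>0.
\]
Thus $Z$ increases strictly on $[0,t_0)$ from $-1$ to
\[
 \mu:=\Phi(\lambda)-1.
\]
The next lemma shows that, along this rise, the maximal delay pushes $Z$ upwards at least as strongly as any other delay would.

\begin{lemma}\label{lem:Z}
We have $\mu=0$ if $t_0=\infty$, and $\mu>0$ otherwise. Moreover, for all finite $t\in[0,t_0]$,
\begin{equation}\label{key}
 be^{\lambda r}Z(t-r)\geq BZ(t-\tm)\qquad\mbox{for }r\in[0,\tm].
\end{equation}
\end{lemma}

\begin{proof}
If $t_0=\infty$, then $Z<0$ everywhere by \eqref{obs}, and its limit satisfies $(\gamma-B)\mu=0$.
If $t_0<\infty$, then $\dot Z(t_0)=0$ gives $\gamma\mu=BZ(t_0-\tm)<B\mu$, whence $\mu>0$.

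If $Z(t-\tm)\leq0$, then \eqref{key} follows from the monotonicity of $Z$.
Otherwise, $Z$ has a zero $\zeta<t-\tm$. We must show that $W(s):=e^{-\lambda s}Z(s)$ attains its minimum over $[t-\tm,t]$ at the left endpoint.
The function $W$ solves \eqref{lin} with $\tau\equiv\tm$ and increases on $(-\infty,\zeta]$. Hence, almost everywhere on $[\zeta,\zeta+\tm]$,
\[
 \frac{\mathrm d}{\mathrm ds}\bigl(e^s\dot W(s)\bigr)=-be^s\dot W(s-\tm)\leq0.
\]
On $[\zeta+\tm,t_0]$ we have $\dot W<0$, directly from \eqref{lin}.
So on $[\zeta,t_0]$ the function $W$ first increases and then decreases, and its minimum over $[t-\tm,t]$ is attained at an endpoint.
Finally, $\dot Z(t)\geq0$ gives $BZ(t-\tm)\leq\gamma Z(t)\leq bZ(t)$, that is, $W(t-\tm)\leq W(t)$.
\end{proof}

Consequently, no solution that stays above $-1$ can rise faster than $Z$.

\begin{lemma}\label{lem:slide}
Let $\kappa\geq1$, $0<T\leq t_0$ and $T\leq t_*<\infty$. Let $y$ solve \eqref{eq:y} with any delay and a continuous datum.
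If $y>-1$ on $[-\tm,t_*]$ and $y(t_*)\geq\kappa Z(T)$, then
\[
 y(t)\geq\kappa Z(t-t_*+T)\qquad\mbox{for }t\in[-\tm,t_*].
\]
\end{lemma}

\begin{proof}
For $a\in[0,T]$ define $\Delta_a(t):=y(t)-\kappa Z(t-t_*+a)$ on $[-\tm,t_*]$.
Then $\Delta_a>0$ on $[-\tm,t_*-a]$. In particular, $\Delta_0>0$.

Suppose that $\Delta_a\geq0$ for some $a<T$. For almost every $t\in(t_*-a,t_*)$ and $s:=t-t_*+a$, inequality \eqref{key} gives
\[
 \dot\Delta_a(t)-\gamma\Delta_a(t)\leq-\kappa\Bigl(be^{\lambda\tau(t)}Z(s-\tau(t))-BZ(s-\tm)\Bigr)\leq0.
\]
So $e^{-\gamma t}\Delta_a(t)$ is nonincreasing on $[t_*-a,t_*]$. Since $\Delta_a(t_*)\geq\kappa(Z(T)-Z(a))>0$, we have $\Delta_a>0$ on all of $[-\tm,t_*]$.

Thus the continuous function $a\mapsto\min\Delta_a$ is positive at $a=0$ and has no zero in $[0,T)$. Therefore $\Delta_T\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
The bound $\lambda_*\leq1+b=\frac N{N-1}$ is contained in Lemma \ref{lem:G}.

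\emph{Part (i).} The assumption means $\mu\leq1$. Let $y$ solve \eqref{eq:y} with a continuous datum, and let $M(t):=\max_{[-\tm,t]}|y|$.
We show that the locally Lipschitz function $M$ is constant after a time $T_1$ that depends neither on $y$ nor on the delay.
Then $e^{\lambda t}H(t)$ is bounded, and $\lambda_*\geq\lambda$ by Lemma \ref{lem:G}.

Let $t_*>3\tm$ be a point at which $M$ and $y$ are differentiable, \eqref{eq:y} holds, and $\dot M(t_*)>0$. It suffices to bound $t_*$ from above.
After multiplying $y$ by a constant, we have
\[
 y(t_*)=1,\qquad\dot y(t_*)>0,\qquad|y|<1\quad\mbox{on }[-\tm,t_*).
\]

Suppose that $t_0<\infty$ and $t_*\geq t_0$. Lemma \ref{lem:slide} with $T=t_0$ and $\kappa=1/\mu$, followed by \eqref{key}, gives
\[
 \dot y(t_*)\leq\kappa\bigl(\gamma Z(t_0)-BZ(t_0-\tm)\bigr)=\kappa\dot Z(t_0)=0.
\]
This is a contradiction, so $t_*<t_0$.

Suppose that $t_0=\infty$. By \eqref{obs}, $y$ has a zero $z\in[t_*-2\tm,t_*)$.
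Since $Z(z)<0$, Lemma \ref{lem:slide} applies to both $y$ and $-y$, with $\kappa=1$ and with $z$ in the roles of $T$ and $t_*$.
Hence $|y|\leq|Z|$ on $[-\tm,z]$. Gronwall's lemma on $[z,t_*]$ then yields
\[
 1=y(t_*)\leq e^{2\tm(1+B)}\,|Z(t_*-3\tm)|.
\]
As $Z(t)\to0$, this bounds $t_*$.

\emph{Part (ii).} Let $\lambda=1+b$. If $\mu\leq1$, then $\lambda_*=1+b$ by (i).
If $\mu>1$, then $t_0<\infty$. Use the delay $\tm$ on $[0,t_0)$ and the delay $0$ on $[t_0,t_0+\tm)$, and repeat periodically.
Since $\gamma=b$, solutions of \eqref{eq:y} are constant while the delay vanishes.
Each period therefore multiplies a constant history by $-\mu$, and
\[
 \lambda_*\leq1+b-\frac{\ln\mu}{t_0+\tm}<1+b.
\]
This proves the first equivalence.

As $\lambda_*$ is nonincreasing in $\tm$, the set $I:=\{\tm>0:\lambda_*=1+b\}$ is an initial segment of $(0,\infty)$.
Its complement is open. Indeed, the periodic construction only needs $Z>1$ at some time, and this persists under small changes of $\tm$.
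Next, if $t_0<\infty$ and $\zeta$ is the zero of $Z$ in $(0,t_0)$, then $t_0\leq\zeta+2\tm$ by \eqref{obs}.
From $\dot Z\leq bZ+B$ we get $\mu\leq2\tm Be^{2b\tm}$. So $I$ contains all small $\tm$.

Let $A:=b\tm e^{\tm}$. If $A\geq1$, then $P=1$ on $[0,\tm]$, $P(t)=1-be^{\tm}(t-\tm)$ on $[\tm,2\tm]$, and $t_0=\tm+e^{-\tm}/b$. With $E=e^{(1+b)\tm}$, integration gives
\begin{equation}\label{mu}
 \mu=E(E-1)\exp(e^{-\tm})-E^2.
\end{equation}
In particular, $\mu\geq E\bigl((E-1)e^{-\tm}-1\bigr)\to\infty$ as $\tm\to\infty$. Hence $I=(0,\tau_N]$ with $0<\tau_N<\infty$.

When $A=1$, put $s:=e^{-\tm}=b\tm$. Then $E=e^s/s$, and \eqref{mu} becomes $\mu=e^{2s}(e^s-1-s)/s^2$, an increasing function of $s$.
For $N\geq6$ we have $s/\ln(1/s)=b\leq1/5$, so that $s<0.27$ and $\mu<0.95$.
Thus $\tau_N$ lies in the range where \eqref{mu} is valid, and it is the largest root of $\mu=1$. This equation is \eqref{tauN}.

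Finally, $A\geq1$ at $\tm=\tau_N$ implies $\tau_N\to\infty$ as $N\to\infty$. Multiplying \eqref{tauN} by $E$ and expanding, we get
$e^{b\tau_N}=1+\frac3{2E}+O(E^{-2})$.
Hence $b\tau_N\to0$, $E\sim e^{\tau_N}$ and $b\tau_Ne^{\tau_N}\to3/2$.

\emph{Part (iii).} If $t_0=\infty$, then $\lambda_*=1+b>C_N$. Otherwise, let $\lambda<1$.
Then $BZ(t_0-\tm)=\gamma\mu<0$, so that $t_0-\zeta<\tm$. From $\dot Z\leq\gamma Z+B$ we obtain
\[
 \mu\leq\frac B{|\gamma|}\bigl(1-e^{\gamma\tm}\bigr).
\]
For $\lambda=C_N$ we have $B=|\gamma|$, so the right-hand side is less than one. This remains true for slightly larger $\lambda$, and (i) gives $\lambda_*>C_N$.

For the upper bound put $p:=(1-C_N)\tm$, so that $pe^p=A$ and $b\tm\leq p$.
If $A\leq\pi/2$, then $p<3/4$ and $(\lambda_*-C_N)\tm\leq b\tm+p<3/2$, which is the claim in this case.

Let $A>\pi/2$. With $z=(1+\xi)\tm$, the characteristic equation becomes $ze^z=-A$.
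For $z=-\eta\cot\eta+\mathrm i\eta$ we have $ze^z=-(\eta/\sin\eta)e^{-\eta\cot\eta}$, which runs from $-\pi/2$ to $-\infty$ as $\eta$ runs through $(\pi/2,\pi)$.
So there is a root with $\mathrm{Re}\,z>0$ and $0<\mathrm{Im}\,z<\pi$. From $|z|e^{\mathrm{Re}\,z}=pe^p$ we get $\mathrm{Re}\,z<p$. Since $\lambda_*\leq\lambda_c\leq1-\mathrm{Re}\,z/\tm$,
\[
 (\lambda_*-C_N)\tm\leq p-\mathrm{Re}\,z=\ln\frac{|z|}p\leq\frac12\ln\Bigl(1+\frac{\pi^2}{p^2}\Bigr).
\]
The right-hand side is at most $\pi^2/(2p^2)$. It is also less than $3/2$, because $p>0.74$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal rate of consensus for growing delays}\label{sec:unb}
When the delay is long, the instantaneous term in \eqref{lin} has time to relax, and each delay step multiplies the differences by approximately $-b$. We now make this precise.

\begin{proof}[Proof of Theorem \ref{thm:unb}]
The monotonicity of $g$ and $h$ implies that $g$ is $1$-Lipschitz. Moreover, $n(t)$ is finite, nondecreasing, and tends to infinity.

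Let $\tau\leq h$. By Theorem \ref{thm:iff}, $D(t):=\sup_{s\geq t}d_x(s)\to0$.
Fix $\eps\in(0,1-b)$ and $L>0$ with $e^{-L}<\eps$. Integrating \eqref{est2} over $[t'-L,t']$ for all $t'\geq t$, we get for large $t$
\[
 D(t)\leq\Bigl(e^{-L}+b+\omega\bigl(D(g(t)-L)\bigr)\Bigr)D(g(t)-L)\leq(b+\eps)D(g(t)-L).
\]
Fix an integer $k\geq1$. For large $t$ we have $g^k(t)-g^{k+1}(t)=h(g^k(t))\geq kL$. So there is $T$ such that, for $t\geq T$,
\[
 D(t)\leq(b+\eps)^kD\bigl(g^k(t)-kL\bigr)\leq(b+\eps)^kD\bigl(g^{k+1}(t)\bigr).
\]
We iterate until the argument drops below $T$ and obtain
\[
 D(t)\leq d_x^0\,(b+\eps)^{k(n(t)-n(T))/(k+1)}.
\]
Letting $t\to\infty$, and then $k\to\infty$ and $\eps\to0$, proves the upper bound.

For optimality, let $T_0:=0$ and choose $T_{k+1}$ with $g(T_{k+1})=T_k$. Then $n(T_k)=k$ and $h_k:=T_{k+1}-T_k=h(T_{k+1})\to\infty$.
Choose $k_0$ with $2e^{-h_k}<b/2$ for $k\geq k_0$.
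Let $\tau:=0$ on $[0,T_{k_0})$, and $\tau(t):=t-T_k$ on $[T_k,T_{k+1})$ for $k\geq k_0$. Then $\tau\leq h$.
Take the $\delta$-datum with $\delta$ so small that $\omega(\delta)<b/2$ and, by \eqref{delta2}, $d_x(T_{k_0})>0$.
Integration of \eqref{est2} over $[T_k,T_{k+1}]$ gives
\[
 d_x(T_{k+1})\geq\bigl(b-2e^{-h_k}-\omega(d_x(T_k))\bigr)\,d_x(T_k)\qquad\mbox{for }k\geq k_0.
\]
The factors are positive and converge to $b$. Hence $\liminf_{k\to\infty}k^{-1}\ln d_x(T_k)\geq\ln b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consensus in the mean-field limit}\label{sec:MF}
The delayed term in \eqref{lin} appears only because an agent does not listen to itself, and it vanishes as $N\to\infty$.
We exploit this by working directly with the characteristics of \eqref{mf}.

\begin{proof}[Proof of Theorem \ref{thm:mf}]
Let the datum be supported in the ball of radius $R$ centered at the origin. By Lemma \ref{lem:GH}(i), applied to the radius of the support, the same is true of every $f(t)$. Put $u(t):=d_x[f(t)]$.

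The point $m(t,x)$ is the barycenter of the probability measure $\nu_x$ proportional to $\psi(|x-y|)f(\sigma(t),\mathrm dy)$.
For $|x|,|x'|\leq R$ we have $\nu_x\geq\kappa^2\nu_{x'}$, where $\kappa:=\max\{\theta,1-\frac12\omega(|x-x'|)\}$.
The coupling bound of Section \ref{sec:HK} gives, with $K:=\sup_{r>0}\omega(r)/r<\infty$,
\[
 |m(t,x)-m(t,x')|\leq\min\bigl\{1-\theta^2,\ K|x-x'|\bigr\}\,u(\sigma(t)).
\]
The first bound, integrated along pairs of characteristics, and Lemma \ref{lem:GH}(iii) show that $u(t)\to0$.
By the second bound, any two distinct characteristics $x(t)$, $x'(t)$ starting in the support of $f(0)$ satisfy
\[
 \Bigl|\frac{\mathrm d}{\mathrm dt}\ln\bigl(e^t|x(t)-x'(t)|\bigr)\Bigr|\leq Ku(\sigma(t))\qquad\mbox{for almost all }t>0.
\]
Integrating and taking suprema over all pairs, we obtain
\[
 \bigl|\ln(e^tu(t))-\ln(e^su(s))\bigr|\leq K\int_s^tu(\sigma(r))\d r\qquad\mbox{for }0\leq s\leq t.
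\]
Since $u$ is bounded and tends to zero, \eqref{ass:tau} implies $\int_0^tu(\sigma(r))\d r=o(t)$. This proves the first claim.
If $\tau$ is bounded, then $u\circ\sigma$ decays exponentially and is integrable, so $\ln(e^tu(t))$ converges.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
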